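\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\an}[1]{\langle #1\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\begin{document}
\title{The Hamiltonian stability of Lagrangian torus orbits in toric
K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The regular torus orbits of a toric K\"ahler manifold are Hamiltonian
stationary Lagrangians. By theorems of Oh and Ono, all of them are
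Hamiltonian stable in $\C^n$ and in $\C P^n$. We determine the compact
toric surfaces that carry a toric K\"ahler metric with this property:
they are those with no invariant curve of self-intersection at least
two. The obstruction has a version in every dimension and does not
depend on the metric. It gives unstable orbits for the Guillemin and
extremal metrics on the Hirzebruch surfaces $\mathbb F_m$, $m\ge2$, and
for a toric K\"ahler--Einstein fivefold. In the other direction, we
extend Ono's theorem to the Guillemin metric of every compact toric
manifold with unimodular facet normals, in any dimension and any
K\"ahler class.
\end{abstract}

\section{Introduction}
\label{s1}
A compact Lagrangian $L$ in a K\"ahler manifold $(M,\omega,g)$ is
{\it Hamiltonian stationary\/} if no Hamiltonian isotopy changes its
volume to first order. It is {\it Hamiltonian stable\/} if, in addition,
none lowers its volume to second order. Both notions are due to Oh
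\cite{Oh1,Oh2}. Following Joyce, Lee and Schoen \cite{JLS}, we call $L$
{\it rigid\/} if every null direction of the second variation comes from
Hamiltonian isometries of $M$. Stability is necessary for $L$ to minimize
volume in its Hamiltonian isotopy class. Rigidity is the nondegeneracy
condition under which $L$ survives a perturbation of the metric
\cite{BPS,JLS,LR}.

The most abundant examples are the regular orbits of toric K\"ahler
manifolds, which we simply call {\it orbits}. They are always Hamiltonian
stationary. Oh \cite{Oh2} showed that the orbits in $\C^n$ are stable
and rigid, and Ono obtained the following compact version.
\medskip

\noindent{\bf Theorem \cite{Ono}} {\it Every orbit in $\C P^n$ with the
Fubini--Study metric, or in a product of two such spaces, is Hamiltonian
stable.}
\medskip

Stability is weaker than minimization: for $n\ge3$ almost no orbit in
$\C P^n$ minimizes volume in its class \cite{IO}. In complex hyperbolic
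space of dimension at least three, Kajigaya \cite{Ka} found unstable
orbits. Legendre and Rollin \cite{LR} used rigid orbits to construct
Hamiltonian stationary fibrations for metrics that are not toric.

Ono's theorem leaves open which compact toric manifolds behave like
$\C P^n$. A local change of the metric can make any given orbit unstable,
so there are two meaningful questions. Does $M$ carry {\it some\/} toric
K\"ahler metric for which all orbits are stable, or all are rigid? And do
the distinguished metrics, namely the Guillemin, extremal and
K\"ahler--Einstein ones, have this property? As far as we know, there was
no obstruction to the first, and no compact example other than products
of projective spaces. We answer the first question for surfaces.
\medskip

\noindent{\bf Theorem \ref{thm:surf}} {\it For a compact toric symplectic
$4$-manifold $(M,\omega)$ the following are equivalent.
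\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\rm(i)}] There is a toric K\"ahler metric with all orbits
Hamiltonian stable.
\item[{\rm(ii)}] There is a toric K\"ahler metric with all orbits rigid.
\item[{\rm(iii)}] Every invariant curve $D$ has $D\cdot D\le1$.
\end{itemize}}

The necessity of (iii) is a special case of a result in all dimensions.
\medskip

\noindent{\bf Theorem \ref{thm:obs}} {\it Let $D$ be an invariant prime
divisor in a compact toric manifold $M$, and let $Z\subset D$ be an
invariant complex submanifold of positive dimension with
$H^0(Z,K_Z\otimes\mathcal O(D)|_Z)\ne0$. Then every toric K\"ahler metric
on $M$ has a nonempty open set of Hamiltonian unstable orbits, and has an
orbit that is not rigid.}
\medskip

For a curve $Z$ the hypothesis reads $D\cdot Z\ge2$. It follows that the
second question has a negative answer for all three kinds of metrics
(Corollary \ref{cor:ex}). For the Guillemin metric there is nevertheless
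a large class on which the answer is positive. Call a finite family of
vectors in $\Z^n$ {\it unimodular\/} if any $n$ of them have determinant
$0$ or $\pm1$.
\medskip

\noindent{\bf Theorem \ref{thm:gui}} {\it If the primitive facet normals
of the moment polytope of a compact toric manifold form a unimodular
family, then every orbit is Hamiltonian stable and rigid for the
Guillemin metric.}
\medskip

This covers every K\"ahler class on the toric del Pezzo surfaces, on the
blow-up of $\C P^n$ along a linear subspace, and on products of these
with each other and with projective spaces. We do not prove a converse to
Theorem \ref{thm:obs} in dimension $n\ge3$.

The second variation at an orbit is diagonal in Fourier modes, so
everything reduces to the signs of countably many functions on the moment
polytope. We study them in three ways.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item An orbit near a divisor is a thin tube. The leading term in the
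expansion in its radius shows that stability forces certain explicit
functions on the facet to be subsolutions of an elliptic equation. A
section of $K_Z\otimes\mathcal O(D)|_Z$ contradicts the maximum
principle.
\item For the Guillemin metric the sign is decided by an inequality for
an orthogonal projection. It follows from Kirchhoff's bound on the
currents in an electrical network.
\item On a surface we add a large convex function to the symplectic
potential. Only finitely many modes along each edge remain in doubt, and
(iii) is exactly what allows us to give all of them the right sign.
\end{itemize}

Section \ref{s2} sets up coordinates and the second variation. The
expansion near a divisor and the obstruction are in \S\ref{s3}, and the
Guillemin metric is treated in \S\ref{s4}. In \S\ref{s5} we prove
Theorem \ref{thm:surf} and show that the torus fibrations so obtained
persist, over compact sets of orbits, under all small changes of the
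metric. The network inequality is proved in the Appendix.

\section{Notation and action-angle coordinates}
\label{s2}
\subsection{Toric K\"ahler metrics}
Let $(M,\omega)$ be a compact toric symplectic $2n$-manifold with Delzant
polytope
\[
P=\{x\in\R^n:\ell_e(x)\ge0,\ e=1,\dots,r\},\qquad
\ell_e(x)=\an{\nu_e,x}+\lambda_e .
\]
Here $\nu_e\in\Z^n$ is the primitive inward normal of the $e$-th facet.
The union of the orbits is $P^\circ\times T^n$, where
$T^n=\R^n/2\pi\Z^n$ and $\omega=\sum dx_i\wedge d\theta_i$. We write
$L_x=\{x\}\times T^n$. Coordinates may be changed by
$GL(n,\Z)\ltimes\R^n$. In particular, the $n$ functions $\ell_e$ that
vanish at a vertex can serve as coordinates.

By Guillemin \cite{Gu} and Abreu \cite{Ab}, the toric K\"ahler metrics on
$(M,\omega)$ are, up to equivariant symplectomorphism,
\begin{equation}
g=\tfrac12\sum G_{ij}\,dx_idx_j+2\sum G^{ij}\,d\theta_id\theta_j,
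\qquad G=\Hess U,
\label{eq:g}
\end{equation}
where $U$ satisfies the following conditions:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item $U-\sum_e\ell_e\log\ell_e$ is smooth on $P$;
\item $G$ is positive definite on $P^\circ$;
\item $\det G\cdot\prod_e\ell_e$ extends to a smooth positive function on
$P$.
\end{itemize}
We call such a $U$ a {\it potential\/} on $P$. It is twice the usual
symplectic potential. The choice $U=\sum\ell_e\log\ell_e$ gives the
{\it Guillemin metric}. This is the K\"ahler quotient of $\C^r$ by the
subtorus of $T^r$ with Lie algebra $\{\xi:\sum\xi_e\nu_e=0\}$.

\subsection{The second variation}
At a Hamiltonian stationary Lagrangian $L$, the second variation of volume
is a quadratic form in the restriction of the Hamiltonian to $L$.

\begin{dfn}
A {\it Killing potential\/} is a function on $M$ whose Hamiltonian flow
is isometric. Its restriction to $L$ lies in the kernel of the second
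variation. We say that $L$ is {\it rigid\/} if the kernel consists of such
restrictions.
\end{dfn}

A vector $k\in\Z^n$ used as a subscript denotes the derivative
$\sum k_i\,\pd/\pd x_i$. Put $\mu=(\det G)^{-1/2}$ and
\begin{equation}
Q(x,k)=G(k,k)^2+4\,\frac{\mu_{kk}}{\mu}.
\label{eq:Q}
\end{equation}
Differentiating $\log\det G$ twice gives the equivalent form
\begin{equation}
Q=G(k,k)^2+\bigl(\tr G^{-1}G_k\bigr)^2+2\tr\bigl((G^{-1}G_k)^2\bigr)
-2\tr\bigl(G^{-1}G_{kk}\bigr).
\label{eq:Q2}
\end{equation}
The second variation at an orbit was computed by Ono \cite{Ono}. We
derive it in the form we need.

\begin{prop}
\label{prop:var}
Each $L_x$ is Hamiltonian stationary. Its second variation in the
direction $f=\sum\hat f(k)e^{i\an{k,\theta}}$ is
\[
\tfrac14\Vol(L_x)\sum_{k\in\Z^n}Q(x,k)\,|\hat f(k)|^2 .
\]
\end{prop}

\begin{proof}
The graphs $\{(x+s\nabla f(\theta),\theta)\}$ form a Hamiltonian isotopy
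of $L_x$. With $F=\Hess f$, the induced metric is
$2G^{-1}+\frac12s^2FGF$, where $G$ is evaluated at $x+s\nabla f$. So the
volume is
\[
2^{n/2}\int_{T^n}\mu(x+s\nabla f)
\Bigl(1+\frac{s^2}{8}\tr(GFGF)\Bigr)d\theta+O(s^3).
\]
Its first derivative at $s=0$ vanishes because $\int\nabla f=0$. Its
second derivative is
\[
2^{n/2}\int_{T^n}\Bigl(\Hess\mu\,(\nabla f,\nabla f)
+\tfrac14\mu\tr(GFGF)\Bigr)d\theta,
\]
with coefficients evaluated at $x$. Now apply Parseval's identity.
\end{proof}

Thus $L_x$ is stable if and only if $Q(x,k)\ge0$ for all $k$, and the
kernel is spanned by the modes with $Q(x,k)=0$. Note that $Q$ is even in
$k$.

\section{Orbits near a divisor with estimates}
\label{s3}
Fix a facet $F$ and choose coordinates in which its defining function is
$x_1$. Write $U=x_1\log x_1+V$, so that $V$ is smooth up to the relative
interior $F^\circ$. With indices $a,b\ge2$ and summation over repeated
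indices, set
\[
\Gamma=(V_{ab}),\qquad \sigma=V_{11}-\Gamma^{ab}V_{1a}V_{1b},\qquad
\psi=-\tfrac12\log\det\Gamma-\tfrac12\log(1+x_1\sigma).
\]
On $F^\circ$ the matrix $\Gamma$ is positive semidefinite and
$\det\Gamma=\lim x_1\det G>0$. Hence these quantities are smooth up to
$F^\circ$, and $U|_F=V|_F$ is a potential on the Delzant polytope $F$. Let
$Q^F$ be the function \eqref{eq:Q} for this potential.

\begin{lem}
\label{lem:facet}
We have
\begin{equation}
Q=\frac{k_1^4-k_1^2}{x_1^2}+\frac{2k_1^2V_{kk}+4k_1\psi_k}{x_1}
+V_{kk}^2+4\psi_{kk}+4\psi_k^2 .
\label{eq:facet}
\end{equation}
As $x$ tends to a point of $F^\circ$:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\rm(i)}] if $k_1=0$, then $Q\to Q^F$;
\item[{\rm(ii)}] if $k_1=1$, then
$x_1Q\to2e^{f}\,\Gamma^{ab}\pd_a\pd_b\,e^{-f}$, where $f=V_k|_F$.
\end{itemize}
\end{lem}

\begin{proof}
The Schur complement formula gives
$\det G=x_1^{-1}(1+x_1\sigma)\det\Gamma$. So $\mu=x_1^{1/2}e^\psi$ and
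\[
4\frac{\mu_{kk}}\mu=-\frac{k_1^2}{x_1^2}+\frac{4k_1\psi_k}{x_1}
+4\psi_{kk}+4\psi_k^2 .
\]
Together with $G(k,k)=k_1^2/x_1+V_{kk}$ this proves \eqref{eq:facet}.
Statement (i) follows because $e^\psi=(\det\Gamma)^{-1/2}$ on $F^\circ$.

Completing the square gives
\begin{equation}
V_{kk}=k_1^2\sigma+\Gamma^{ab}V_{ka}V_{kb}.
\label{eq:square}
\end{equation}
If $k_1=1$, then $4\psi_k=-2\Gamma^{ab}V_{kab}-2\sigma$ on $F^\circ$.
Therefore $x_1Q\to2\Gamma^{ab}(f_af_b-f_{ab})$, which is (ii).
\end{proof}

\begin{lem}
\label{lem:vertex}
If two facets through a common vertex both satisfy $\an{\nu_e,k}<0$, then
$Q(\cdot,k)$ is positive somewhere in $P^\circ$.
\end{lem}

\begin{proof}
Use the coordinates at that vertex, and let $x=(\ep,\dots,\ep)$. Up to
bounded terms, $G=\ep^{-1}I$, $G_k=-\ep^{-2}\diag(k_i)$ and
$G_{kk}=2\ep^{-3}\diag(k_i^2)$. By \eqref{eq:Q2},
\[
\lim_{\ep\to0}\ep^2Q=|k|^4-2|k|^2+\Bigl(\sum k_i\Bigr)^2 .
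\]
Two entries of $k$ are negative. So either $|k|^2\ge3$, or $|k|^2=2$ and
$\sum k_i=-2$. In both cases the limit is positive.
\end{proof}

\begin{thm}
\label{thm:obs}
Let $D$ be an invariant prime divisor in a compact toric manifold $M$,
and let $Z\subset D$ be an invariant complex submanifold of positive
dimension with $H^0(Z,K_Z\otimes\mathcal O(D)|_Z)\ne0$. Then every toric
K\"ahler metric on $M$ has a nonempty open set of Hamiltonian unstable
orbits, and has an orbit that is not rigid.
\end{thm}

\begin{proof}
We may assume that $Z$ is connected, and so corresponds to a face $F$ of
$P$. Number the facets so that $F=\{\ell_1=\dots=\ell_p=0\}$ and $D$
corresponds to $\ell_1$. Let $A$ be the set of $e>p$ for which $\ell_e$
vanishes somewhere on $F$. These index the facets of $F$, and so the
invariant prime divisors $Z_e$ of $Z$.

We first translate the hypothesis, using the standard description of
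toric divisors \cite{Fu}. Choose $k^0\in\Z^n$ with $\an{\nu_1,k^0}=1$ and
$\an{\nu_e,k^0}=0$ for $2\le e\le p$. Then $\mathcal O(D)|_Z$ is
represented by $-\sum_A\an{\nu_e,k^0}Z_e$, and $K_Z$ by $-\sum_AZ_e$. The
sections of their product are spanned by characters. So there is
$j\in\Z^n$, tangent to $F$, with $\an{\nu_e,j}\ge\an{\nu_e,k^0}+1$ for
all $e\in A$. The vector $k=k^0-j$ satisfies
\begin{equation}
\an{\nu_1,k}=1,\qquad\an{\nu_e,k}=0\ \ (2\le e\le p),\qquad
\an{\nu_e,k}\le-1\ \ (e\in A).
\label{eq:k}
\end{equation}

Suppose that $Q(\cdot,k)\ge0$ on $P^\circ$. Let $F'$ be the face
$\{\ell_2=\dots=\ell_p=0\}$, which has $F$ as a facet. Applying
Lemma \ref{lem:facet}(i) $p-1$ times gives $Q^{F'}(\cdot,k)\ge0$. Then
Lemma \ref{lem:facet}(ii), applied in $F'$, gives
\[
\Gamma^{ab}\pd_a\pd_b\,e^{-f}\ge0\quad\text{on }F^\circ .
\]
On the other hand $f-\sum_A\an{\nu_e,k}\log\ell_e$ is smooth on $F$. So
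$e^{-f}$ is a smooth positive multiple of
$\prod_A\ell_e^{-\an{\nu_e,k}}$. By \eqref{eq:k} it vanishes on $\pd F$,
and it is positive on $F^\circ$. This contradicts the strong maximum
principle. Hence the open set $\Omega=\{x\in P^\circ:Q(x,k)<0\}$ is
nonempty, and the orbits over it are unstable.

Next we check that Lemma \ref{lem:vertex} applies to $k$. If
$\dim F\ge2$, take any vertex of $F$. If $\dim F=1$, then $F'$ is a
polygon. Its edges with $\an{\nu_e,k}<0$ are consecutive and include the
two neighbours of $F$, so two of them share a vertex.

Therefore $\Omega\ne P^\circ$, and there is a point
$x_0\in\pd\Omega\cap P^\circ$. It has $Q(x_0,k)=0$. Suppose that $L_{x_0}$
is rigid. Then $e^{i\an{k,\theta}}$ is the restriction to $L_{x_0}$ of a
complex combination of Killing potentials. These combinations form a
finite dimensional $T^n$-invariant space. Projecting to the weight $k$,
we obtain one of the form $\phi(x)e^{i\an{k,\theta}}$ with $\phi(x_0)=1$.
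Its restriction to every $L_x$ lies in the kernel of the second
variation, so $\phi(x)Q(x,k)=0$ for all $x$. Then $Q(\cdot,k)$ vanishes
near $x_0$, which is impossible as $x_0\in\pd\Omega$.
\end{proof}

\begin{cor}
\label{cor:ex}
There are Hamiltonian unstable orbits, and non-rigid orbits, for:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\rm(i)}] every toric K\"ahler metric on $\mathbb F_m$ with $m\ge2$,
including the Guillemin metrics and Calabi's extremal metrics
{\rm\cite{Ca}};
\item[{\rm(ii)}] the K\"ahler--Einstein metric on the bundle
$\mathbb P(\mathcal O\oplus\mathcal O(2,-2))$ over
$\C P^2\times\C P^2$.
\end{itemize}
\end{cor}

\begin{proof}
An invariant curve $Z$ is a $\C P^1$, so $K_Z\otimes\mathcal O(D)|_Z$ has
degree $D\cdot Z-2$. For (i), take $Z=D$ to be the invariant section of
self-intersection $m$.

The manifold in (ii) is one of those of Koiso and Sakane \cite{KS}. Its
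fan has rays $\pm c,a_0,a_1,a_2,b_0,b_1,b_2$, with primitive relations
\[
a_0+a_1+a_2=2c,\qquad b_0+b_1+b_2=2(-c),\qquad c+(-c)=0.
\]
These have positive degrees $1,1,2$, so the manifold is Fano. The fan is
preserved by cyclic permutations of the $a_i$ and of the $b_i$, and by
the involution $a_i\leftrightarrow b_i$, $c\mapsto-c$. These symmetries
fix no nonzero vector, so the anticanonical polytope has barycentre $0$.
By Wang and Zhu \cite{WZ}, a toric Fano manifold with this property has a
toric K\"ahler--Einstein metric.

Let $D$ correspond to the ray $-c$, and $Z$ to the cone spanned by
$-c,a_1,b_1,b_2$. The relation $a_0+a_2+a_1+2(-c)=0$ gives $D\cdot Z=2$.
\end{proof}

\section{The Guillemin metric}
\label{s4}
We prove a little more than Theorem \ref{thm:gui} requires, for use in
\S\ref{s5}. Let $\nu_1,\dots,\nu_r\in\Z^n$ be a unimodular family,
possibly with repetitions, which still spans $\R^n$ after any one member
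is removed. On an open subset of $\R^n$ consider
\begin{equation}
G=\sum_ec_e\,\nu_e\nu_e^T,\qquad c_e>0.
\label{eq:net}
\end{equation}
Each index $e$ is either {\it active}, meaning that $c_e=1/\ell_e$ for an
affine function $\ell_e$ with gradient $\nu_e$, or {\it passive}, meaning
that $c_e$ is constant.

\begin{prop}
\label{prop:net}
For $G$ as in \eqref{eq:net} we have $Q(x,k)\ge0$ for all $x$ and all
$k\in\Z^n$. If $k\ne0$ and $Q(x,k)=0$, then exactly two of the integers
$v_e=\an{\nu_e,k}$ are nonzero. Both have absolute value $1$, and both
indices are active.
\end{prop}

\begin{proof}
Fix $x$ and $k\ne0$. Put $w_e=c_ev_e$ for active $e$ and $w_e=0$ for
passive $e$, and let $W=\diag(w_e)$. Then
\[
G_k=-\sum c_ew_e\,\nu_e\nu_e^T,\qquad
G_{kk}=2\sum c_ew_e^2\,\nu_e\nu_e^T .
\]
The matrix $\Pi_{ef}=\sqrt{c_ec_f}\,\an{\nu_e,G^{-1}\nu_f}$ is an
orthogonal projection of $\R^r$. Write $\Pi'=I-\Pi$. By \eqref{eq:Q2},
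\begin{align}
Q&=G(k,k)^2+(\tr\Pi W)^2+2\tr(\Pi W\Pi W)-4\tr(\Pi W^2)\nonumber\\
&=G(k,k)^2+(\tr\Pi W)^2+2\tr\bigl((\Pi'W\Pi')^2\bigr)-2\tr W^2.
\label{eq:proj}
\end{align}
If $W=0$, this is positive. Otherwise choose $a$ with $|w_a|$ maximal, and
change the sign of $k$ so that $w_a>0$. Set
\[
S=\sum_{e\ne a}c_ev_e^2>0,\qquad R=\sum_{e\ne a}w_e^2 .
\]
The $v_e$ are integers, so $\sum_{e\ne a}|w_e|\le S$. Hence $R\le w_aS$
and $R\le S^2$. From \eqref{eq:proj} we get
\begin{equation}
Q\ge(v_aw_a+S)^2-2w_a^2-2R+(\tr\Pi W)^2 .
\label{eq:low}
\end{equation}

If $v_a\ge2$, then $Q\ge2w_a^2+2w_aS+S^2>0$.

If $v_a=1$ and $S\ge w_a$, then $Q\ge(S^2-w_a^2)+2(w_aS-R)\ge0$. Here
$Q=0$ forces $S=w_a$ and $R=S^2$.

It remains to treat $v_a=1$ and $S<w_a$. Consider the symmetric matrix
\begin{equation}
B_{ef}=\sqrt{c_ec_f}\,\Pi'_{ef}
=c_e\delta_{ef}-c_ec_f\an{\nu_e,G^{-1}\nu_f}.
\label{eq:B}
\end{equation}
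It satisfies $0\le B_{ee}\le c_e$. Also $\sum_fB_{ef}v_f=0$, because
$\sum_fc_fv_f\nu_f=Gk$. In the Appendix we use unimodularity to show that
\begin{equation}
|B_{ef}|\le B_{ee}\quad\text{for all }e,f.
\label{eq:kir}
\end{equation}
It follows that
$B_{aa}=-\sum_{e\ne a}B_{ea}v_e\le\sum_{e\ne a}B_{ee}|v_e|$. Therefore
\begin{align*}
\tr\Pi W=\sum_{e\text{ active}}(c_e-B_{ee})v_e
&\ge c_a-B_{aa}-\sum_{e\ne a}(c_e-B_{ee})|v_e|\\
&\ge c_a-\sum_{e\ne a}c_e|v_e|\ \ge\ w_a-S\ >\ 0 .
\end{align*}
Substituting in \eqref{eq:low} gives $Q\ge2(S^2-R)\ge0$.

So $Q\ge0$ always, and $Q=0$ requires $v_a=1$ and $R=S^2$. The latter
means that exactly one index $b\ne a$ has $v_b\ne0$, that $b$ is active,
and that $|v_b|=1$.
\end{proof}

\begin{thm}
\label{thm:gui}
If the primitive facet normals of the moment polytope of a compact toric
manifold form a unimodular family, then every orbit is Hamiltonian stable
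and rigid for the Guillemin metric.
\end{thm}

\begin{proof}
Since $P$ is compact, there is a relation $\sum p_e\nu_e=0$ with all
$p_e>0$. In particular the normals still span after one is removed. So
Proposition \ref{prop:net} applies with all indices active, and gives
stability.

Suppose that $Q(x,k)=0$ with $k\ne0$, and let $v_a,v_b$ be the two nonzero
values. The relation shows that they have opposite signs, say $v_a=1$ and
$v_b=-1$. Pairing any relation $\sum\xi_e\nu_e=0$ with $k$ then gives
$\xi_a=\xi_b$. Thus the torus by which we reduce $\C^r$ acts on $z_a$ and
$z_b$ with the same weight.

The action of $\mathrm U(2)$ on $(z_a,z_b)$ therefore descends to an
isometric Hamiltonian action on $M$, and the real and imaginary parts of
$z_a\bar z_b$ descend to Killing potentials. The function $z_a\bar z_b$
has $T^n$-weight $k$ and does not vanish on $L_x$. So it restricts to a
nonzero multiple of $e^{i\an{k,\theta}}$, and $L_x$ is rigid.
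\end{proof}

\section{Perturbation}
\label{s5}
In this section $n=2$. We shall add to the potential a large multiple of
the function $h$ in the following lemma. Condition (b) is what makes the
limit in Lemma \ref{lem:facet}(ii) positive.

\begin{lem}
\label{lem:h}
Suppose that every invariant curve has self-intersection at most $1$. Then
there is a smooth function $h$ on $P$ with positive definite Hessian and
the following properties.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\rm(a)}] Near each vertex, in the coordinates at that vertex,
$\Hess h$ is a constant matrix
$\left(\begin{smallmatrix}\alpha&1\\1&\beta\end{smallmatrix}\right)$ with
$\alpha,\beta\ge2$.
\item[{\rm(b)}] Let $E$ be an edge with normal $\nu$ and direction $\tau$,
and let $k\in\Z^2$ satisfy $\an{\nu,k}=1$. Then $h_{k\tau\tau}<0$ at every
point of $E$ where $h_{k\tau}=0$.
\end{itemize}
\end{lem}

\begin{proof}
We begin at the vertices. If $\ell,\ell'$ are the coordinates at a vertex
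$p$, put $H_p=\ell^2+\ell\ell'+\ell'^2$. Let $b=N|x|^2$, with $N$ so large
that $H_p\le\frac N2|x-p|^2$ for all $p$, and let
\[
q_p=b(p)+db_p(x-p)+\ep+H_p .
\]
Then $q_p-b\le\ep-\frac N2|x-p|^2$, with equality at $p$. Choose a smooth
convex function $m$ with $m(y)=0$ for $y\le-\ep/2$ and $m(y)=y$ for
$y\ge\ep/2$. For small $\ep>0$ the terms of the sum in
\[
h^0=b+\sum_pm(q_p-b)
\]
have disjoint supports. At each point $\Hess h^0$ is bounded below by a
convex combination of $\Hess b$ and some $\Hess H_p$, so it is positive
definite. Near $p$ we have $h^0=q_p$.

Now fix an edge $E$, and let $d\le1$ be the self-intersection of its
curve. Use the coordinates at one endpoint, so that $E=\{0\}\times[0,l]$.
The normals of the two neighbouring edges add up to $-d$ times that of $E$
\cite{Fu}. So the coordinates at the other endpoint are $x_1$ and
$l-x_2-dx_1$. It follows that the function
\[
\eta^0(s)=-\frac{h^0_{12}(0,s)}{h^0_{22}(0,s)}
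\]
equals $-\frac12$ near $s=0$ and $\frac12-d$ near $s=l$.

Since $d\le1$, we have $\frac12-d\ge-\frac12$. We can therefore choose a
smooth function $\eta$ on $[0,l]$ that agrees with $\eta^0$ near both ends
and has $\eta'>0$ wherever $\eta\in\Z$. Let $\phi_E:\R\to[1,\infty)$ be a
smooth function with
\[
\phi_E'(s)=\bigl(\eta(s)-\eta^0(s)\bigr)h^0_{22}(0,s)\quad\text{on }[0,l],
\]
and $\phi_E'=0$ elsewhere. It is constant near $0$ and near $l$.

Let $\rho$ be a smooth function on $[0,\infty)$ that vanishes on
$[1,\infty)$, has $\rho'(0)=-1$, and is such that $\rho''$ is nonnegative,
nonincreasing, and constant near $0$. Then $|\rho'|\le\min(1,\rho'')$, so
$\rho'^2\le\rho''$. For small $\delta>0$ define
\[
h=h^0+\sum_E\delta\,\phi_E(x_2)\,\rho(x_1/\delta),
\]
where each term is written in the coordinates chosen for its edge. The
Hessian of such a term, evaluated on a vector $(y_1,y_2)$, is
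\[
\delta^{-1}\phi_E\rho''y_1^2+2\phi_E'\rho'y_1y_2+\delta\phi_E''\rho\,y_2^2
\ \ge\ -\delta\Bigl(\frac{\phi_E'^2}{\phi_E}+|\phi_E''|\rho\Bigr)y_2^2 .
\]
So $\Hess h$ is positive definite when $\delta$ is small.

Each vertex has a neighbourhood, independent of small $\delta$, on which
$h-h^0$ is the sum of a convex function of $x_1$ and a convex function of
$x_2$ in the coordinates at the vertex. Both are quadratic near $0$, which
proves (a). On the whole neighbourhood $h_{12}=1$ and $h_{11},h_{22}\ge2$.
For $k=(1,j)$ this gives $h_{k2}=1+jh_{22}\ne0$, and likewise for the
other edge. So (b) holds there.

On the rest of $E$, only the term belonging to $E$ contributes. For
$k=(1,j)$ we get
\[
h_{k2}(0,s)=\bigl(j-\eta(s)\bigr)h^0_{22}(0,s)
+j\delta\rho(0)\phi_E''(s).
\]
For small $\delta$ this can vanish only for $j$ in a fixed finite set. For
those $j$ it is $C^1$-close to $(j-\eta)h^0_{22}$, whose derivative is
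negative at each of its zeros. This proves (b).
\end{proof}

We can now prove the classification.

\begin{thm}
\label{thm:surf}
For a compact toric symplectic $4$-manifold $(M,\omega)$ the following are
equivalent.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\rm(i)}] There is a toric K\"ahler metric with all orbits
Hamiltonian stable.
\item[{\rm(ii)}] There is a toric K\"ahler metric with all orbits rigid.
\item[{\rm(iii)}] Every invariant curve $D$ has $D\cdot D\le1$.
\end{itemize}
When they hold, the metric can be chosen so that $Q(x,k)>0$ for all
$x\in P^\circ$ and all $k\ne0$.
\end{thm}

\begin{proof}
Theorem \ref{thm:obs} with $Z=D$ shows that each of (i) and (ii) implies
(iii). It remains to deduce the last assertion from (iii).

Let $h$ be given by Lemma \ref{lem:h}. Let $\chi$ be a smooth function
equal to $1$ near $0$, with support so small that $\chi(\ell_e)$ vanishes
near every vertex not on the $e$-th edge. Put
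\[
U=\sum_e\chi(\ell_e)\,\ell_e\log\ell_e+t\,h .
\]
For large $t$, the difference $U-\sum\ell_e\log\ell_e$ is smooth on $P$ and
has positive definite Hessian. The function $\det G\cdot\prod\ell_e$ is
smooth on $P$, because $\det G$ is affine in each $1/\ell_e$. It is at
least the corresponding function for the Guillemin metric, so it is
positive. Hence $U$ is a potential. Below, $k\ne0$, and $c,C$ denote
positive constants independent of $x$, $k$ and large $t$.
\medskip

\noindent{\it Near the vertices.} On an open neighbourhood of each vertex,
independent of $t$, property (a) gives
\[
G=\diag(1/x_1,1/x_2)+t\diag(\alpha-1,\beta-1)
+t\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
This has the form \eqref{eq:net}, with active vectors $(1,0),(0,1)$ and
passive vectors $(1,0),(0,1),(1,1)$. The family is unimodular, and some
passive vector pairs nontrivially with $k$. So $Q>0$ by
Proposition \ref{prop:net}. Let $P_0$ be the compact complement of these
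neighbourhoods in $P$.
\medskip

\noindent{\it Near an edge.} Let $E=\{x_1=0\}$, and work on a thin collar
$P_0\cap\{x_1\le\delta'\}$ that meets no other edge. In the notation of
\S\ref{s3}, $V-th$ is smooth on the collar and independent of $t$. So
$\Gamma=V_{22}$ and $\sigma$ lie between $ct$ and $Ct$, their first and
second derivatives are $O(t)$, and $V_{kk}\ge ct|k|^2$. With
$\Lambda=\log(1+x_1\sigma)$ we have
\[
\Lambda_k=\frac{k_1\sigma+x_1\sigma_k}{1+x_1\sigma},\qquad
\Lambda_{kk}=\frac{2k_1\sigma_k+x_1\sigma_{kk}}{1+x_1\sigma}-\Lambda_k^2
\le Ct|k|^2 .
\]
Since $2\psi=-\log\Gamma-\Lambda$, it follows that
$\psi_{kk}\ge-Ct|k|^2$ and
\[
\frac{4k_1\psi_k}{x_1}\ge-\frac2{x_1}
\Bigl(k_1^2\sigma+\frac{k_1V_{k22}}{\Gamma}\Bigr)-Ct|k|^2 .
\]
Inserting these in \eqref{eq:facet} yields
\[
Q\ge\frac{2\Theta}{x_1}+c\,t^2|k|^4-Ct|k|^2,\qquad
\Theta=k_1^2(V_{kk}-\sigma)-\frac{k_1V_{k22}}{\Gamma}.
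\]
So it suffices to show that $\Theta\ge0$ for large $t$.

If $k_1=0$, then $\Theta=0$. If $|k_1|\ge2$, then \eqref{eq:square} gives
$\sigma\le V_{kk}/4$, so $\Theta\ge ct|k|^2-C|k|^2>0$. In the remaining
case we may take $k_1=1$, and \eqref{eq:square} gives
\[
\Gamma\,\Theta=V_{k2}^2-V_{k22}
=\bigl(t\,h_{k2}+O(|k|)\bigr)^2-t\,h_{k22}+O(|k|).
\]
For all but finitely many such $k$ we have
$|h_{k2}|=|h_{12}+k_2h_{22}|\ge c|k|$. For these, $\Theta>0$ once $t$ is
large, uniformly in $k$. For each of the others, property (b) and
compactness give $\max(|h_{k2}|,-h_{k22})\ge c$ on the collar, provided
$\delta'$ is small enough. This choice of $\delta'$ does not depend on $t$,
and again $\Theta>0$ for large $t$.
\medskip

\noindent{\it In the interior.} The rest of $P_0$ is relatively compact in
$P^\circ$. There $G\ge ctI$ and the derivatives of $G$ are $O(t)$. So
\eqref{eq:Q2} gives $Q\ge c\,t^2|k|^4-C|k|^2>0$ for large $t$.
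\end{proof}

\begin{rem}
Blowing up a fixed point lowers the self-intersection of both curves
through it and creates a $(-1)$-curve. So every compact toric surface
satisfies (iii) after finitely many toric blow-ups.
\end{rem}

When the second variation has a nontrivial kernel, deforming an orbit
requires a finite dimensional reduction \cite{BPS,JLS,LR}, and different
orbits may have to be moved by different isometries. For the metrics just
constructed the kernel consists of the constants, so the fibration itself
persists.

\begin{cor}
Let $g$ be a metric as in the last assertion of Theorem \ref{thm:surf},
and let $\Omega$ be a convex open set with closure in $P^\circ$. For every
metric $g'$ compatible with $\omega$ and sufficiently $C^\infty$-close to
$g$, there is a smooth fibration of an open subset of $M$ by tori $L'_x$,
$x\in\Omega$, such that $L'_x$ is Hamiltonian isotopic to $L_x$, and is
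Hamiltonian stationary and stable for $g'$.
\end{cor}

\begin{proof}
Let $\mathcal P(g',x,f)$ be the Euler--Lagrange operator, with respect to
$d\theta$, of the $g'$-volume of the graph of $x+\nabla f$. It maps small
$C^{4,\gamma}$ functions of mean zero to $C^{0,\gamma}$ functions of mean
zero, where $0<\gamma<1$. By Proposition \ref{prop:var},
$\mathcal P(g,x,0)=0$, and the linearization in $f$ is an elliptic
operator whose Fourier multiplier is a positive multiple of $Q(x,k)$. We
have $Q(x,k)\ge c|k|^4$ on $\overline\Omega$, so the linearization is
uniformly invertible and coercive.

The implicit function theorem and elliptic regularity give small smooth
solutions $f_x$, depending smoothly on $x$. Their graphs $L'_x$ are stable,
since coercivity persists. Finally, the map
$(x,\theta)\mapsto(x+\nabla f_x(\theta),\theta)$ is $C^1$-close to the
identity on $\Omega\times T^2$, and so is an embedding.
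\end{proof}

\appendix
\section*{Appendix}
We prove \eqref{eq:kir}. For a graph it expresses the fact that a unit
current sends at most one unit through any edge. The proof for unimodular
families is Kirchhoff's determinant argument; compare \cite{Ma}.

Fix $e\ne f$ and let $\hat G=G-c_e\nu_e\nu_e^T$, which is positive
definite by assumption. Put $\kappa=1+c_e\an{\nu_e,\hat G^{-1}\nu_e}$. Then
$G^{-1}\nu_e=\kappa^{-1}\hat G^{-1}\nu_e$, so \eqref{eq:B} gives
\[
B_{ee}=\frac{c_e}{\kappa},\qquad B_{ef}=-\frac{c_e}{\kappa}\,\iota,
\qquad\text{where}\quad\iota=c_f\an{\nu_f,\hat G^{-1}\nu_e}.
\]
We must show that $|\iota|\le1$. Observe that
\[
\iota\,\det\hat G=\frac{d}{ds}\Big|_{s=0}
\det\bigl(\hat G+s\,c_f\,\nu_e\nu_f^T\bigr).
\]
Let $J$ run over the $n$-element sets of indices not containing $e$. Write
$c_J=\prod_{i\in J}c_i$ and $\Delta_J=\det(\nu_i)_{i\in J}$. If $f\in J$,
let $\Delta'_J$ be the same determinant with $\nu_f$ replaced by $\nu_e$.
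The Cauchy--Binet formula gives
\[
\det\hat G=\sum_Jc_J\Delta_J^2,\qquad
\iota\,\det\hat G=\sum_{J\ni f}c_J\Delta_J\Delta'_J .
\]
All these determinants are $0$ or $\pm1$, so
$|\Delta_J\Delta'_J|\le\Delta_J^2$. Hence $|\iota|\le1$.

\end{document}
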